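\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mc}{M_{\mathrm c}}
\newcommand{\Md}{M_{\mathrm{dyad}}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\title[Cantor sets and the centered maximal operator]
{The norm of the centered Hardy--Littlewood maximal operator via Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Madrid's theorem that the centered
Hardy--Littlewood maximal operator has norm $p/(p-1)$ on $L^p(\R)$ for all
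$1<p<\infty$. The function equal to $(1+\delta/p)^k$ on the gaps of
generation $k$ of the middle-$\delta$ Cantor set belongs to $L^p$, and its
centered maximal function dominates it at every point by a factor that tends
to $p/(p-1)$ as $\delta\to0$. The verification takes two geometric series
and one inclusion of intervals.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The centered maximal inequality}
Let $f$ be a locally integrable function on the real line. Its centered
averages and its centered Hardy--Littlewood maximal function are
\[
 A_rf(x)=\frac1{2r}\int_{x-r}^{x+r}|f(y)|\,dy,
 \qquad
 \Mc f(x)=\sup_{r>0}A_rf(x).
\]
For $1<p<\infty$, put $p'=p/(p-1)$ and let $N_p$ be the least constant in the
inequality $\norm{\Mc f}_p\le N_p\norm f_p$. The bound $N_p\le p'$ follows
from the one-sided maximal theorem of Hardy and Littlewood \cite{HL}. That it
cannot be improved was shown only recently, by Madrid \cite{Madrid}. In this
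note we derive the sharpness from a pointwise inequality for one explicit
family of functions.

\subsection{Main results}
We give a new and self-contained proof of the following statement, which is
\cite[Theorem~1.1]{Madrid}.

\begin{theorem}[Madrid]\label{thm:main}
If $1<p<\infty$, then
\[
 \norm{\Mc}_{L^p(\R)\to L^p(\R)}=\frac p{p-1}.
\]
Moreover, given $\varepsilon>0$, some nonzero, nonnegative
$\varphi\in C_c^\infty(\R)$ satisfies
$\norm{\Mc\varphi}_p>(p'-\varepsilon)\norm\varphi_p$.
\end{theorem}

For each $0<\delta<1$ we exhibit a nonzero, nonnegative $f_\delta\in L^p(\R)$
such that
\begin{equation}\label{eq:pointwise}
 \Mc f_\delta(x)\ge\frac{p}{(1+\delta)(p-1+\delta)}\,f_\delta(x)
 \qquad\text{for every }x\in\R.
\end{equation}
The inequality $N_p\ge p'$ follows on taking norms and letting $\delta\to0$.

The same functions recover \cite[Corollary~1.2]{Madrid}, which concerns the
operator $\Md f=\sup_{j\in\Z}A_{2^j}f$.

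\begin{corollary}[Madrid]\label{cor:dyadic}
If $1<p<\infty$, then $\norm{\Md}_{L^p(\R)\to L^p(\R)}=p'$.
\end{corollary}

\subsection{Historical background}
Grafakos and Montgomery-Smith \cite{GM} computed the $L^p(\R)$ norm of the
uncentered maximal operator, and Melas \cite{Melas03} found the best
weak-type $(1,1)$ constant of the centered one. For $N_p$, Christ and
Grafakos \cite{CG} and Dror, Ganguli, and Strichartz \cite{DGS} obtained from
the power $|x|^{-1/p}$ the lower bound
\begin{equation}\label{eq:cp}
 c_p=p'\sup_{t>1}\frac{(t+1)^{1/p'}+(t-1)^{1/p'}}{2t}.
\end{equation}
The equality $N_p=c_p$ was conjectured in \cite{DGS}. Grafakos,
Montgomery-Smith, and Motrunich \cite{GMM} showed that $c_p$ is the best
constant among positive functions that are convex except at one point.

Madrid \cite{Madrid} disproved the conjecture by establishing
Theorem~\ref{thm:main}. He encodes a finite martingale in widely separated
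digits of a periodic function, and shows that suitable centered averages
reproduce its conditional expectations outside an exceptional set. He then
controls the contribution of that set, localizes the periodic function, and
applies the result to a martingale that is nearly extremal for Doob's
inequality.

A second proof is due to Ciccone, Hormozi, Madrid, Niksi\'nski, and Wr\'obel
\cite[Corollary~1.3]{CHMNW}, who deduce $N_p=p'$ from a much more general
theorem on symmetric sub-Markovian semigroups. They use compactness to select
Rademacher functions and times, inductively, so that the semigroup
approximates dyadic conditional expectations. They then invoke the sharpness
of $p'$ for the dyadic martingale maximal operator. Thus both proofs transfer
a martingale inequality to the line by separating scales.

\subsection{Cantor sets and centered averages}
For one-sided averages, sharpness is easy. If $0<t<1/p$, the function
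$g(x)=x^{-t}$ lies in $L^p(0,1)$, and its mean over $(0,x)$ is $g(x)/(1-t)$.
This mean is not available to the centered operator at $x$, because $x$ is an
endpoint of the interval. Our remedy is to put the smallest value of the
function on a short gap in the \emph{middle} of the interval, and to repeat
the arrangement on each of the two remaining pieces. Every point of a gap is
then almost the center of an interval on which the mean is almost $p'$ times
the value at that point.

The distribution of values that we use is not new. Geometric growth on sets
of geometrically decreasing measure is a discrete form of the power $x^{-t}$.
It is the pattern of the stopped martingale in \cite[Section~4]{Madrid}, and
of the examples used by Melas \cite{Melas05} for maximal operators on trees.
In the latter setting, extremal sequences are known to behave like
approximate eigenfunctions \cite{Nik}. What we add is the central placement of
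the gaps, which makes the transfer step unnecessary. Consecutive scales differ
by a factor close to $2$, no centers are discarded, and the function has
compact support from the start.

Section~\ref{sec:upper} contains the classical upper bound. The new argument
is Lemma~\ref{lem:cantor} in Section~\ref{sec:cantor}, and
Section~\ref{sec:proof} deduces the theorem and its corollary.
Section~\ref{sec:comparison} compares the examples with the constant $c_p$.

\subsection{Notation and conventions}
We fix $p\in(1,\infty)$, abbreviate the norm of $L^p(\R)$ to
$\norm{\cdot}_p$, and write $|E|$ for the Lebesgue measure of $E$.

\section{The one-sided upper bound}\label{sec:upper}

For completeness we include the standard proof of the upper bound, which
rests on the rising-sun argument of Riesz \cite{Riesz}.

\begin{proposition}\label{prop:upper}
Every $f\in L^p(\R)$ satisfies $\norm{\Mc f}_p\le p'\norm f_p$.
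\end{proposition}

\begin{proof}
By monotone convergence we may take $f$ nonnegative, bounded, and compactly
supported. Put
\[
 M_\pm f(x)=\sup_{r>0}\frac1r\int_0^r f(x\pm y)\,dy.
\]
These functions are bounded and are $O(1/|x|)$ at infinity, so they lie in
$L^p$. Since $\Mc f\le\frac12(M_+f+M_-f)$, it suffices by symmetry to show
that $\norm{M_+f}_p\le p'\norm f_p$.

Let $\lambda>0$ and $H(x)=\int_{-\infty}^xf-\lambda x$. The set
$E_\lambda=\{M_+f>\lambda\}$ consists of those $x$ for which $H(y)>H(x)$ for
some $y>x$. It is open and bounded. Let $(u,v)$ be one of its components, and
let $x\in(u,v)$. As $H$ is continuous and tends to $-\infty$ at $+\infty$, it
attains its maximum over $[x,\infty)$ at some point $y$. Then
$y\notin E_\lambda$, so $y\ge v$. Since $v\notin E_\lambda$, we get
$H(v)\ge H(y)\ge H(x)$. Letting $x\downarrow u$ gives
$\lambda(v-u)\le\int_u^vf$, and summing over the components gives
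$\lambda|E_\lambda|\le\int_{E_\lambda}f$. By Tonelli's theorem and H\"older's
inequality,
\[
 \norm{M_+f}_p^p
 \le p\int_0^\infty\lambda^{p-2}\int_{E_\lambda}f\,dx\,d\lambda
 =p'\int_\R f\,(M_+f)^{p-1}\,dx
 \le p'\norm f_p\norm{M_+f}_p^{p-1}.
\]
Since $\norm{M_+f}_p$ is finite, the claim follows.
\end{proof}

\section{A function with explicit averages}\label{sec:cantor}

\subsection{Definition of the function}
Fix $0<\delta<1$ and set
\[
 q=1-\delta,\qquad a=1+\frac\delta p.
\]
We follow the usual construction of the middle-$\delta$ Cantor set. The only
interval of generation $0$ is $[0,1]$. From each interval $I$ of generation
$k$ we remove its \emph{gap}, the open interval of length $\delta|I|$ with the
same midpoint as $I$. The two closed intervals that remain belong to
generation $k+1$. All the gaps are pairwise disjoint, and we define
\[
 f_\delta(x)=
 \begin{cases}
  a^k,&\text{if $x$ lies in the gap of an interval of generation $k\ge0$},\\
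  0,&\text{if $x$ lies in no gap}.
 \end{cases}
\]

\subsection{The pointwise estimate}

\begin{lemma}\label{lem:cantor}
The function $f_\delta$ satisfies $0<\norm{f_\delta}_p<\infty$ and the
pointwise inequality \eqref{eq:pointwise}.
\end{lemma}

\begin{proof}
Let $I$ be an interval of generation $k$. Each step of the construction keeps
the fraction $q$ of every interval and removes the fraction $\delta$. Hence,
for $j\ge0$, the part of $I$ on which $f_\delta=a^{k+j}$ has measure
$\delta q^j|I|$. Since $qa<qa^p\le(1-\delta)e^\delta<1$, the case $I=[0,1]$
gives
\[
 \norm{f_\delta}_p^p=\delta\sum_{j\ge0}(qa^p)^j\in(0,\infty).
\]
For general $I$, the identity $1-qa=\delta(p-1+\delta)/p$ gives
\begin{equation}\label{eq:mean}
 \frac1{|I|}\int_If_\delta
 =\delta a^k\sum_{j\ge0}(qa)^j
 =\frac{p}{p-1+\delta}\,a^k.
\end{equation}

If $x$ lies in the gap of $I$, it is within $\delta|I|/2$ of the midpoint of
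$I$. The interval centered at $x$ of length $(1+\delta)|I|$ therefore contains
$I$. As $f_\delta(x)=a^k$, we conclude from \eqref{eq:mean} that
\[
 \Mc f_\delta(x)\ge\frac1{(1+\delta)|I|}\int_If_\delta
 =\frac{p}{(1+\delta)(p-1+\delta)}\,f_\delta(x).
\]
If $x$ lies in no gap, then $f_\delta(x)=0$ and \eqref{eq:pointwise} is
trivial.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
By Lemma~\ref{lem:cantor} and Proposition~\ref{prop:upper},
\[
 \frac{p}{(1+\delta)(p-1+\delta)}
 \le\frac{\norm{\Mc f_\delta}_p}{\norm{f_\delta}_p}\le N_p\le\frac p{p-1}.
\]
Letting $\delta\to0$ proves that $N_p=p'$.

Given $\varepsilon>0$, fix $\delta$ so that the norm ratio above exceeds
$p'-\varepsilon$. Mollifying $f_\delta$ produces nonzero, nonnegative
$\varphi_n\in C_c^\infty(\R)$ with $\varphi_n\to f_\delta$ in $L^p$. By
sublinearity and Proposition~\ref{prop:upper},
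\[
 \norm{\Mc\varphi_n-\Mc f_\delta}_p
 \le\norm{\Mc(\varphi_n-f_\delta)}_p\longrightarrow0.
\]
Hence $\norm{\Mc\varphi_n}_p/\norm{\varphi_n}_p>p'-\varepsilon$ for all large
$n$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:dyadic}}
\begin{proof}
Only the lower bound needs proof, because $\Md f\le\Mc f$. Let
$\delta\le1/2$, and let $x$ lie in the gap of an interval $I$ of generation
$k$. Choose a power of two $r$ with $|I|/8<r\le|I|/4$. Then $J=[x-r,x+r]$
satisfies $J\subset I$ and $|I|<4|J|$.

Fix an integer $m\ge1$. The intervals of generation $k+m$ inside $I$ have
length at most $2^{-m}|I|$, and they cover $I$ apart from a set of measure
$(1-q^m)|I|\le m\delta|I|$. At most two of them meet $J$ without being
contained in it. Those contained in $J$ thus have total length at least
\[
 |J|-(m\delta+2^{1-m})|I|\ge(1-4m\delta-2^{3-m})|J|.
\]
By \eqref{eq:mean}, the mean of $f_\delta$ on each of them is at least
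$pa^k/(p-1+\delta)$. Therefore
\[
 \Md f_\delta(x)\ge A_rf_\delta(x)
 \ge(1-4m\delta-2^{3-m})\,\frac p{p-1+\delta}\,f_\delta(x).
\]
The resulting lower bound for $\Md f_\delta$ is trivial outside the gaps, so
it holds on all of $\R$. Hence the norm of $\Md$ is at least
$(1-4m\delta-2^{3-m})\,p/(p-1+\delta)$. Let $\delta\to0$ and then
$m\to\infty$.
\end{proof}

\section{Comparison with the critical-power constant}\label{sec:comparison}

As observed in \cite{Madrid}, one has $c_p<p'$. Indeed, the quotient in
\eqref{eq:cp} is continuous on $[1,\infty)$ and vanishes at infinity, and by
strict concavity it is less than $t^{-1/p}\le1$ at every point of that
half-line. So for each $p$, the functions $f_\delta$ with small $\delta$ are
counterexamples to the conjecture of \cite{DGS}.

For $p=2$, the constant in \eqref{eq:pointwise} is $2/(1+\delta)^2$, while
$c_2=27^{1/4}/\sqrt2<1.62$ by \cite[Lemma~3.3]{DGS}. It is then enough to
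remove middle tenths. The function equal to $(21/20)^k$ on the gaps of
generation $k$ is square integrable and satisfies
\[
 \Mc f_{1/10}\ge\frac{200}{121}\,f_{1/10}\ge1.65\,f_{1/10}
\]
at every point of the line.

\end{document}
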